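\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conclusion}[theorem]{Conclusion}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{example}[theorem]{Example}
\newtheorem{context}[theorem]{Context}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{discussion}[theorem]{Discussion}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\rk}{\operatorname{rk}}
\newcommand{\otp}{\operatorname{otp}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\cl}{\operatorname{c\ell}}
\newcommand{\Ord}{\mathrm{Ord}}
\newcommand{\AC}{\mathrm{AC}}
\newcommand{\DC}{\mathrm{DC}}
\newcommand{\Ax}{\mathrm{Ax}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\Sel}{\mathrm{Sel}}
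\newcommand{\rest}{{\restriction}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathscr S}
\newcommand{\cG}{\mathcal G}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbU}{\mathbb U}

\begin{document}

\title{The rank version of the revised GCH with less choice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shelah proved in $\mathrm{ZF}+\DC+\AC_{<\mu}$ that if $\mu$ is a singular limit of measurable cardinals, then each ordinal is its own rank for all sufficiently complete ultrafilters on cardinals below $\mu$. He asked to weaken $\AC_{<\mu}$. For $\mu$ strong limit we replace it by a weak covering property for countable sets of ordinals. Under this covering property alone, the conclusion holds for all ordinals if and only if it holds for $\mu$. We also show, from large cardinals, that $\AC_{<\mu}$ cannot simply be dropped. The conclusion can fail under $\DC_\sigma$ for any given $\sigma<\mu$, and it can fail in ZF when $V_{\mu+1}$ is well orderable.
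\end{abstract}

\maketitle
\setcounter{section}{-1}

\section*{Annotated Content}

\noindent \S0\quad Introduction
\begin{enumerate}
\item[{}] [We state the results and compare them with earlier work.]
\end{enumerate}

\noindent \S1\quad Preliminaries
\begin{enumerate}
\item[{}] [We fix notation and collect facts on ranks of ultrafilters.]
\end{enumerate}

\noindent \S2\quad Fixed ordinals without $\AC_{<\mu}$
\begin{enumerate}
\item[{}] [We isolate a selection principle which follows from $\AC_{<\mu}$ and also from covering. Under it, the rank theorem reduces to the single ordinal $\mu$.]
\end{enumerate}

\noindent \S3\quad Bounded choice does not suffice
\begin{enumerate}
\item[{}] [The rank theorem fails in a model of $\DC_\sigma$ in which the countable subsets of each ordinal are well orderable.]
\end{enumerate}

\noindent \S4\quad A strong limit does not suffice in ZF
\begin{enumerate}
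\item[{}] [It also fails in a model of ZF with the same $V_{\mu+1}$ as the ground model, although the relevant ranks are all ordinals.]
\end{enumerate}

\section{Introduction}

The revised GCH of \cite{Sh:460} is a theorem of ZFC. In \cite{Sh:938} Shelah looked for a version which speaks about the Galvin--Hajnal rank and needs only a fragment of the axiom of choice. Given a limit cardinal $\mu$, call an ordinal $\zeta$ \emph{eventually fixed} if for some $\kappa<\mu$ we have $\rk_U(\zeta)=\zeta$ for every $\kappa$-complete ultrafilter $U$ on an ordinal $<\mu$. The main conclusion of \cite{Sh:938}, deduced there from Theorem 3.10, is the following.

\begin{theorem}[{\cite[4.4]{Sh:938}}]\label{old}
$[\mathrm{ZF}+\DC+\AC_{<\mu}]$ If $\mu$ is a singular limit of measurable cardinals, then every ordinal is eventually fixed.
\end{theorem}

Here $\AC_{<\mu}$ is choice for families indexed by an ordinal $<\mu$. The introduction of \cite{Sh:938} proposes to weaken this hypothesis. One aim stated there is to connect with \cite{Sh:835}, which assumes choice of a different kind: the axiom $\Ax_4$, that $[\zeta]^{\aleph_0}$ is well orderable for every ordinal $\zeta$. We show that $\Ax_4$, and even the following weak form of it, can take the place of $\AC_{<\mu}$.

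\begin{definition}\label{cov}
$\Cov_\mu(\zeta)$ means that there are $\partial<\mu$ and a well orderable family $\cS$ of subsets of $\zeta$, each of order type $<\partial$, such that every countably infinite subset of $\zeta$ has infinite intersection with some member of $\cS$.
\end{definition}

\begin{theorem}\label{A}
$[\mathrm{ZF}+\DC]$ Let $\mu$ be a limit of measurable cardinals. Assume $\Ax_4$, or just $\Cov_\mu(\zeta)$ for every $\zeta$.

\noindent 1) Every ordinal is eventually fixed if and only if $\mu$ is eventually fixed.

\noindent 2) If $\mu$ is strong limit, then every ordinal is eventually fixed.
\end{theorem}

Theorems \ref{old} and \ref{A} are both special cases of Theorem \ref{main}. Under $\AC_{<\mu}$ a limit of measurables is automatically strong limit. The next result shows that without $\AC_{<\mu}$ the condition on $\mu$ in \ref{A} is a real one. It also shows that $\AC_{<\mu}$ cannot be replaced in \ref{old} by $\AC_\sigma$, or even $\DC_\sigma$, for any single $\sigma<\mu$.

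\begin{theorem}\label{B}
$[\mathrm{ZFC}]$ Let $\mu$ be the limit of an increasing $\omega$-sequence of supercompact cardinals, $\sigma<\mu$ an infinite cardinal and $\zeta>\mu$ an ordinal. Then some generic extension has an inner model $N\supseteq V$ of $\mathrm{ZF}+\DC_\sigma+\Ax_4$ in which:
\begin{enumerate}
\item[(a)] $\mu$ is the limit of measurable cardinals $\kappa_n$, $n<\omega$;
\item[(b)] each $\kappa_n$ carries a $\kappa_n$-complete ultrafilter $U_n$ with $\rk_{U_n}(\kappa_n)\ge\zeta$.
\end{enumerate}
So in $N$ no ordinal in $[\mu,\zeta)$ is eventually fixed.
\end{theorem}

In the other direction, full choice for $V_{\mu+1}$ does not suffice in ZF.

\begin{theorem}\label{C}
$[\mathrm{ZFC}]$ Let $\mu$ be a limit of measurable cardinals. Let $\langle\lambda_i:i<\mu\rangle$ be an increasing sequence of measurable cardinals above $\mu$ with limit $\lambda$, and let $\zeta>\lambda$. Then some generic extension has an inner model $N\supseteq V$ of $\mathrm{ZF}$ such that $V_{\mu+1}^N=V_{\mu+1}$ and, in $N$,
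\[
\zeta\le\rk_U(\lambda)\qquad\text{and}\qquad \rk_U(f)<\infty \text{ for every } f\in{}^\rho\Ord,
\]
whenever $U$ is a non-principal $\aleph_1$-complete ultrafilter on some $\rho<\mu$. So in $N$ the cardinal $\mu$ is a strong limit and a limit of measurables, but $\lambda$ is not eventually fixed.
\end{theorem}

\begin{discussion}
1) In ZFC, Theorem \ref{old} is close to Kunen's lemma that only finitely many measurable cardinals move a given ordinal; see \cite{Ku} and \cite[\S19]{Ka}. The induction in \S2 follows the usual proof of that lemma and \cite[\S2, \S3]{Sh:938}. Theorem \ref{B} shows that Kunen's lemma is not provable in $\mathrm{ZF}+\DC_\sigma+\Ax_4$.

\noindent 2) The closure operation in Claim \ref{sel} and its well-foundedness are Shelah's; see \cite[\S1]{Sh:835} and, for the form in \ref{cov}, \cite[\S0B]{Sh:1005}. We add a bound on its size which needs no assumption on power sets, and we use it to code a class of functions by one small ordinal.

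\noindent 3) The continuation \cite[\S3B]{Sh:955} of \cite{Sh:938} bounds the lengths of increasing sequences of functions. Without choice this differs from bounding the rank. The models in \S3 and \S4 exploit the difference: the long chains put into them are chains of equivalence classes, and representatives are not supplied.

\noindent 4) Keeping only the equivalence classes of generic objects is a device of Gitik and Koepke \cite{GK}. Prescribing the value of $j(h)$ at the critical point for a generic function $h$, as in \S3, goes back to Woodin. For measures in symmetric extensions compare \cite{HK}. The forcing in \S4 is built from the Prikry forcing for a discrete set of measurables of Magidor \cite{Ma} and Fuchs \cite{Fu}.
\end{discussion}

Like Theorem \ref{old}, our results concern ultrafilters; we do not treat \cite[Conjecture 0.1]{Sh:938} for arbitrary filters. We do not claim DC in the model of \ref{C}, and we have not settled the following case.

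\begin{question}
Does $\mathrm{ZF}+\DC$ prove that every ordinal is eventually fixed when $\mu$ is strong limit? By \ref{A}, a counterexample must violate $\Cov_\mu(\zeta)$ for some $\zeta$.
\end{question}

\section{Preliminaries}

\begin{context}
1) In \S1 and \S2 we work in $\mathrm{ZF}+\DC$, except in \ref{inner}. In \S3 and \S4 the ground model satisfies ZFC.

\noindent 2) $\mu$ is a limit of measurable cardinals. It may be regular.

\noindent 3) A filter is $\kappa$-complete if it is closed under intersections of sequences of length $<\kappa$. ``For $U$-most $y$'' means for all $y$ in some member of $U$.
\end{context}

\begin{definition}
1) For a filter $U$ on $Y$ and $f\in{}^Y\Ord$, let $\rk_U(f)=\sup\{\rk_U(g)+1:g<_Uf\}$, with value $\infty$ outside the well-founded part of $<_U$. An ordinal is identified with the constant function.

\noindent 2) $\theta(A)$ is the least non-zero ordinal onto which $A$ cannot be mapped. We call $\mu$ \emph{strong limit} if $\theta(\cP(\rho))<\mu$ for all $\rho<\mu$.

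\noindent 3) Let $\bbU$ be a set of ultrafilters on ordinals $<\mu$. An ordinal $\zeta$ is \emph{eventually fixed by $\bbU$} if for some cardinal $\kappa<\mu$, every $\kappa$-complete $U\in\bbU$ has $\rk_U(\zeta)=\zeta$. If $\bbU$ is not mentioned, it consists of all ultrafilters on ordinals $<\mu$.
\end{definition}

\begin{observation}\label{rank}
Let $U$ be an $\aleph_1$-complete ultrafilter on $Y$. By DC the relation $<_U$ is well founded, so it well orders the classes modulo $U$, and $\rk_U(f)$ is the position of the class of $f$. Hence:
\begin{enumerate}
\item[(a)] $\rk_U(f)<\rk_U(g)$ iff $f<_Ug$, and $\rk_U(f)=\rk_U(g)$ iff $f=_Ug$;
\item[(b)] $\zeta\le\rk_U(\zeta)=\{\rk_U(f):f\in{}^Y\zeta\}$.
\end{enumerate}
\end{observation}

\begin{observation}\label{const}
1) If $W$ is a $\kappa$-complete ultrafilter on $Z$ and $\rho<\kappa$, then every function from $Z$ to $\cP(\rho)$ is constant on a member of $W$.

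\noindent 2) If $\kappa$ is measurable and $\rho<\kappa$, there is no injection of $\kappa$ into $\cP(\rho)$.

\noindent 3) There is an uncountable cardinal $\kappa_*<\mu$ such that, for every $\kappa_*$-complete ultrafilter $U$ on some $\rho<\mu$, every function from $\rho$ to $\mu$ is bounded below $\mu$ on a member of $U$.
\end{observation}

\begin{proof}
1) Let the function be $z\mapsto X_z$. For each $y<\rho$, exactly one of $\{z:y\in X_z\}$ and its complement is in $W$. Intersect these sets.

\noindent 2) This follows from part (1).

\noindent 3) Take $\kappa_*=\aleph_1$ if $\mu$ is regular, and $\kappa_*=\cf(\mu)^+$ otherwise.
\end{proof}

\begin{claim}\label{mu}
1) If $\mu$ is strong limit, then $\mu$ is eventually fixed.

\noindent 2) If $\AC_{<\mu}$ holds, then $\mu$ is strong limit.
\end{claim}

\begin{proof}
1) Let $U$ be a $\kappa_*$-complete ultrafilter on $\rho<\mu$. For $\xi<\mu$, the ordinal $\rk_U(\xi)$ is an image of ${}^\rho\xi\subseteq\cP(\rho\times\xi)$, so it is $<\mu$. By \ref{const}(3), each $f\in{}^\rho\mu$ is $<_U\xi$ for some $\xi<\mu$. So $\rk_U(\mu)=\mu$.

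\noindent 2) Let $\rho<\kappa<\mu$ with $\kappa$ measurable. A map from $\cP(\rho)$ onto $\kappa$ would have a right inverse by $\AC_\kappa$, contradicting \ref{const}(2).
\end{proof}

\begin{convention}\label{inner}
Let $V[G]$ be a generic extension of $V\models\mathrm{ZFC}$; definitions in $V[G]$ may use a predicate for $V$. Let $X\in V[G]$, and let $\mathcal Y$ be a set of subsets of $V$ which is definable from $X$ and members of $V$. Then $N(X,\mathcal Y)$ is the class of sets hereditarily definable in $V[G]$ from $X$, members of $V$, and finitely many members of $\mathcal Y$. As for the other variants of HOD \cite[Ch.~13]{Je}, it is a transitive model of ZF. It includes $V\cup\mathcal Y$.
\end{convention}

\section{Fixed ordinals without $\AC_{<\mu}$}

The only instance of choice we need beyond DC is the following.

\begin{definition}\label{defsel}
$\Sel_\mu(\zeta)$ means that for every $\rho<\mu$ there is a non-zero $\partial<\mu$ with the following property. If $\nu<\mu$ and $\langle D_z:z<\nu\rangle$ is a sequence of ultrafilters on $\zeta$, each having a member of cardinality $\le|\rho|$, then there is a sequence $\langle B_z:z<\nu\rangle$ with $B_z\in D_z$ and $\otp(B_z)\le\partial$.
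\end{definition}

\begin{claim}\label{sel}
Each of $\AC_{<\mu}$ and $\Cov_\mu(\zeta)$ implies $\Sel_\mu(\zeta)$.
\end{claim}

\begin{proof}
Fix $\rho<\mu$, without loss of generality infinite. Under $\AC_{<\mu}$ take $\partial=|\rho|^+$.

Now let $\langle S_\alpha:\alpha<\alpha_*\rangle$ list a family witnessing $\Cov_\mu(\zeta)$, with order types $<\partial_0<\mu$. Fix a measurable $\kappa$ with $\rho,\partial_0<\kappa<\mu$. For $x\in[\zeta]^{\aleph_0}$ let $\mathbf i(x)$ be the least $\alpha$ such that $x\cap S_\alpha$ is infinite. Finite changes in $x$ do not affect $\mathbf i(x)$. For $A\subseteq\zeta$ let
\[
w(A)=\{\mathbf i(x):x\in[A]^{\aleph_0}\},\qquad \cl(A)=\bigcup\{S_\alpha:\alpha\in w(A)\}.
\]
Note that $\cl$ is monotone.

\begin{enumerate}
\item[$(*)_1$] If $|A|\le|\rho|$, then $|\cl(A)|\le\kappa$.
\end{enumerate}

\noindent [Why? Let $\beta<\alpha$ be in $w(A)$, say $\alpha=\mathbf i(x)$ with $x\subseteq A$. Then $x\cap S_\alpha$ is infinite and $x\cap S_\beta$ is finite, so $A\cap S_\alpha\ne A\cap S_\beta$. Thus $w(A)$ injects into $\cP(A)$, and $\otp(w(A))<\kappa$ by \ref{const}(2). Sending $(\alpha,\varepsilon)$ to the $\varepsilon$-th member of $S_\alpha$ maps a subset of $w(A)\times\partial_0$ onto $\cl(A)$.]

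Let $D$ be an ultrafilter on $\zeta$ with a member $A_*$ of cardinality $\le|\rho|$. If $D$ is principal, let $B(D)$ be the singleton in $D$. Otherwise let $B(D)=\bigcap\{\cl(A):A\in D\}$.

\begin{enumerate}
\item[$(*)_2$] $B(D)\in D$.
\end{enumerate}

\noindent [Why? Suppose not. Then $D$ is non-principal and $A_0:=A_*\setminus B(D)\in D$. Given $A_n\subseteq A_0$ in $D$, let $\gamma_n=\min A_n$. As $\gamma_n\notin B(D)$ and $\cl$ is monotone, there is $A_{n+1}\subseteq A_n\setminus\{\gamma_n\}$ in $D$ with $\gamma_n\notin\cl(A_{n+1})$. By DC we get an $\omega$-sequence of such sets. Let $\alpha=\mathbf i(\{\gamma_n:n<\omega\})$ and pick $n$ with $\gamma_n\in S_\alpha$. The set $\{\gamma_m:m>n\}$ is included in $A_{n+1}$ and has the same value of $\mathbf i$. Hence $\gamma_n\in S_\alpha\subseteq\cl(A_{n+1})$, a contradiction.]

By $(*)_1$ we have $\otp(B(D))<\kappa^+$. So $\partial=\kappa^+$ and $B_z=B(D_z)$ are as required.
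\end{proof}

\begin{definition}
Let $U,W$ be $\aleph_1$-complete ultrafilters on ordinals $\rho,\nu$ respectively, and let $g\in{}^\nu\Ord$. A \emph{lift} of $g$ is a function $F:\rho\times\nu\to\Ord$ such that $\rk_U(F(-,z))=g(z)$ for $W$-most $z$.
\end{definition}

\begin{claim}\label{lift}
Let $U,W$ be $\aleph_1$-complete ultrafilters on $\rho,\nu<\mu$. Let $\partial$ witness $\Sel_\mu(\zeta)$ for $\rho$, and assume $W$ is $\kappa$-complete for some $\kappa>\rk_U(\partial)$. Then every $g:\nu\to\rk_U(\zeta)$ has a lift.
\end{claim}

\begin{proof}
For $z<\nu$ let $\mathcal H_z=\{h\in{}^\rho\zeta:\rk_U(h)=g(z)\}$. By \ref{rank} this set is non-empty and any two of its members are equal modulo $U$. So the ultrafilter
\[
D_z=\{A\subseteq\zeta:h^{-1}(A)\in U\}
\]
does not depend on the choice of $h\in\mathcal H_z$, and the sequence $\langle D_z:z<\nu\rangle$ exists. The range of any such $h$ is in $D_z$ and has cardinality $\le|\rho|$. Let $\langle B_z:z<\nu\rangle$ be as in \ref{defsel}, and let $e_z$ be the increasing enumeration of $B_z$.

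For $h\in\mathcal H_z$, the function $e_z^{-1}\circ h$ is defined on a member of $U$ and has values $<\partial$; extend it by $0$. Its rank $\beta_z<\rk_U(\partial)$ again does not depend on $h$. By the completeness of $W$, there is $\beta$ such that $Z=\{z:\beta_z=\beta\}\in W$.

Choose one function $\bar h\in{}^\rho\partial$ of rank $\beta$. Let $F(y,z)=e_z(\bar h(y))$ when this is defined, and $F(y,z)=0$ otherwise. If $z\in Z$ and $h\in\mathcal H_z$, then $\bar h=_Ue_z^{-1}\circ h$, so $F(-,z)=_Uh$. Thus $F$ is a lift of $g$.
\end{proof}

\begin{claim}\label{commute}
Let $U,W$ be $\aleph_1$-complete ultrafilters on $\rho,\nu$, with $W$ being $|\rho|^+$-complete. Let $f\in{}^\rho\Ord$ and $\zeta=\rk_U(f)$. Then $\rk_W(\zeta)=\zeta$ when:
\begin{enumerate}
\item[(a)] $\rk_W(f(y))=f(y)$ for $U$-most $y$;
\item[(b)] every $g\in{}^\nu\zeta$ has a lift.
\end{enumerate}
\end{claim}

\begin{proof}
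For $F:\rho\times\nu\to\Ord$ let $\Phi(F)=\rk_U(\langle\rk_W(F(y,-)):y<\rho\rangle)$.

\begin{enumerate}
\item[$(*)_1$] If $F_1,F_2$ are lifts of $g_1,g_2$ and $g_1<_Wg_2$, then $\Phi(F_1)<\Phi(F_2)$.
\end{enumerate}

\noindent [Why? For $W$-most $z$ the set $X_z=\{y:F_1(y,z)<F_2(y,z)\}$ is in $U$. By \ref{const}(1) there is $X\in U$ such that $X_z=X$ for $W$-most $z$. So $F_1(y,-)<_WF_2(y,-)$ for every $y\in X$.]

\begin{enumerate}
\item[$(*)_2$] If $F$ is a lift of $g\in{}^\nu(\zeta+1)$, then $\rk_W(g)\le\Phi(F)$.
\end{enumerate}

\noindent [Why? Use induction on $\rk_W(g)$. If $\alpha<\rk_W(g)$, there is $g'\in{}^\nu\zeta$ with $\rk_W(g')=\alpha$, and $g'<_Wg$. By (b) it has a lift $F'$. By the induction hypothesis and $(*)_1$ we get $\alpha\le\Phi(F')<\Phi(F)$.]

The function $F(y,z)=f(y)$ is a lift of the constant function $\zeta$, and $\Phi(F)=\zeta$ by (a). So $\rk_W(\zeta)\le\zeta$ by $(*)_2$.
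\end{proof}

\begin{theorem}\label{main}
Let $\bbU$ be a set of ultrafilters on ordinals $<\mu$. Assume $\Sel_\mu(\zeta_*)$, and assume that $\mu$ is eventually fixed by $\bbU$. Then every $\zeta\le\zeta_*$ is eventually fixed by $\bbU$.
\end{theorem}

\begin{proof}
Let $\zeta\le\zeta_*$ be the least counterexample. For $\xi<\zeta$ let $\kappa(\xi)<\mu$ be the least cardinal witnessing that $\xi$ is eventually fixed by $\bbU$.

Some members of $\bbU$ move $\zeta$, and their completeness can be taken arbitrarily large below $\mu$. So there is a $\kappa_*$-complete $U\in\bbU$, on $\rho$ say, with $\rk_U(\mu)=\mu$ and $\rk_U(\zeta)>\zeta$. By \ref{rank}(b) there is $f\in{}^\rho\zeta$ with $\rk_U(f)=\zeta$. By \ref{const}(3) there is $\kappa_1<\mu$ such that $\kappa(f(y))\le\kappa_1$ for $U$-most $y$.

Let $\partial$ witness $\Sel_\mu(\zeta_*)$ for $\rho$. Then $\rk_U(\partial)<\rk_U(\mu)=\mu$. So we can choose an uncountable cardinal $\kappa<\mu$ above $\kappa_1$, $\rho$ and $\rk_U(\partial)$.

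Let $W\in\bbU$ be $\kappa$-complete. Clause (a) of \ref{commute} holds by the choice of $\kappa_1$. Clause (b) holds by \ref{lift}, since $\zeta\le\rk_U(\zeta_*)$. Hence $\rk_W(\zeta)=\zeta$. So $\kappa$ witnesses that $\zeta$ is eventually fixed by $\bbU$, a contradiction.
\end{proof}

\begin{conclusion}\label{concl}
Theorem \ref{A} holds, and so does Theorem \ref{old}, also for regular $\mu$.
\end{conclusion}

\begin{proof}
Combine \ref{mu}, \ref{sel} and \ref{main}. Note that $\Ax_4$ gives $\Cov_\mu(\zeta)$ with $\cS=[\zeta]^{\aleph_0}$ and $\partial=\omega_1$.
\end{proof}

\begin{example}
$\Cov_\mu(\zeta)$ also holds in the following cases.

\noindent 1) For some inner model $M$ of ZFC and some $\partial<\mu$, every countable subset of $\zeta$ is included in a set of ordinals in $M$ of order type $<\partial$. Use the subsets of $\zeta$ in $M$ of order type $<\partial$.

\noindent 2) $\theta(\mathbb R)<\mu$ and some function $F$ maps $\mathbb R\times\alpha$ onto ${}^\omega\zeta$ for an ordinal $\alpha$. Use the sets $\{F(x,\beta)(n):x\in\mathbb R,\ n<\omega\}$ for $\beta<\alpha$.
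\end{example}

\begin{remark}\label{useDC}
We used DC twice: in \ref{rank}, and in $(*)_2$ of \ref{sel} to choose subsets of $A_*$. So Theorem \ref{A} is also provable in ZF if we assume instead that $V_{\mu+1}$ is well orderable and that $<_U$ is well founded for all $\aleph_1$-complete ultrafilters $U$ on ordinals $<\mu$. Theorem \ref{C} shows that covering cannot be omitted from this version.
\end{remark}

\section{Bounded choice does not suffice}

We add $\zeta$ functions from $\kappa_n$ to $\kappa_n$ for each $n$, and pass to a model which sees only $\sigma$ of them at a time. A single master condition arranges that the $\gamma$-th function represents $\gamma$ under a supercompactness embedding.

\begin{proof}[Proof of Theorem \ref{B}]
Let $\langle\kappa_n:n<\omega\rangle$ be increasing and supercompact with limit $\mu$. Dropping finitely many terms, assume $\kappa_{-1}:=\sigma<\kappa_0$.

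\medskip\noindent\underline{Stage A: the forcing.}
By Laver's theorem \cite{La} there are functions $\ell_n:\kappa_n\to\kappa_n\setminus\{0\}$ with the following property. For every cardinal $\lambda>\kappa_n$ there is an elementary $j:V\to M$ with critical point $\kappa_n$ such that $j(\kappa_n)>\lambda$, ${}^\lambda M\subseteq M$ and $j(\ell_n)(\kappa_n)=\lambda$.

Let $I_n$ be the set of inaccessible $i\in(\kappa_{n-1},\kappa_n)$ which are closed under $\ell_n$. Let $I=\bigcup_nI_n$, and let $\ell(i)=\ell_n(i)$ for $i\in I_n$. A set of ordinals is \emph{Easton} if its intersection with each inaccessible $\chi$ is bounded in $\chi$. For a pair $(\gamma,i)$ we call $\gamma$ the row and $i$ the column.

Let $\bbP$ be the set of partial functions $p$ on $\zeta\times I$ such that $p(\gamma,i)<\ell(i)$ whenever it is defined, and the columns occurring in the domain of $p$ form an Easton set. We order $\bbP$ by reverse inclusion. A union of at most $\tau$ Easton sets of ordinals $>\tau$ is Easton. So the part of $\bbP$ with columns above a cardinal $\tau$ is $\tau^+$-closed. In particular, $\bbP$ is $\sigma^+$-closed.

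Below, $a,b$ range over $[\zeta]^{\le\sigma}$. Let $\bbP_a$ consist of the conditions with rows in $a$; it is a factor of $\bbP$. Let $p\rest a$ be the restriction of $p$ to these rows. Let $G\subseteq\bbP$ be generic and $G_a=G\cap\bbP_a$.

Let $\Gamma\in V$ be the group of all $\pi=\langle\pi_{\gamma,i}:(\gamma,i)\in\zeta\times I\rangle$ such that $\pi_{\gamma,i}$ is a permutation of $\ell(i)$, and $\{i:\pi_{\gamma,i}\ne\mathrm{id}\text{ for some }\gamma\}$ is Easton. It acts on $\bbP$ by $(\pi p)(\gamma,i)=\pi_{\gamma,i}(p(\gamma,i))$. Put
\[
\cG=\{\pi''G:\pi\in\Gamma\},\qquad N=N\bigl(\cG,\{G'\cap\bbP_a:G'\in\cG,\ a\in[\zeta]^{\le\sigma}\}\bigr).
\]
Every member of $N$ is definable from $\cG$, a member of $V$ and a single $G_a$. Also $V[G_a]\subseteq N$ for all $a$.

\medskip\noindent\underline{Stage B: the model.}

\begin{enumerate}
\item[$(*)_1$] $N\models\DC_\sigma+\Ax_4$.
\end{enumerate}

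\noindent [Why? Let $\langle x_\varepsilon:\varepsilon<\sigma\rangle\in V[G]$ be a sequence of members of $N$. By reflection, choose for each $\varepsilon$ a formula, a level of the cumulative hierarchy, a parameter in $V$ and a set $a_\varepsilon$ such that these define $x_\varepsilon$ from $\cG$ and $G_{a_\varepsilon}$. By $\sigma^+$-closure the sequence of these data is in $V$. So $\langle x_\varepsilon:\varepsilon<\sigma\rangle$ is definable from it, $\cG$ and $G_a$, where $a=\bigcup_\varepsilon a_\varepsilon$. Thus $N$ is closed under $\sigma$-sequences in $V[G]$, which gives $\DC_\sigma$. All countable sets of ordinals are in $V\subseteq N$, which gives $\Ax_4$.]

\begin{enumerate}
\item[$(*)_2$] Every subset of $V$ which is in $N$ belongs to some $V[G_a]$.
\end{enumerate}

\noindent [Why? Let the set be defined by $\varphi(v)$, with parameters $\cG$, $G_a$ and members of $V$. It suffices to show that $p\Vdash\varphi(v)$ implies $p\rest a\Vdash\varphi(v)$. Let $q\le p\rest a$. Let $\pi\in\Gamma$ transpose the values of $p$ and $q$ at each point where both are defined, and be trivial elsewhere. Then $\pi$ is trivial on the rows in $a$, so it preserves the parameters. Hence $\pi p\Vdash\varphi(v)$, and $\pi p$ is compatible with $q$.]

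\medskip\noindent\underline{Stage C: the ultrafilters.}
Fix $n$ and write $\kappa=\kappa_n$. Let $\bbQ_a$ be the part of $\bbP_a$ with columns below $\kappa$, and let $H_a=G\cap\bbQ_a$. Each condition in $\bbQ_a$ has size $<\kappa$, so $|\bbQ_a|\le\kappa$. The complementary factor of $\bbP_a$ is $\kappa^+$-closed. By $(*)_2$ and Easton's lemma \cite[15.19]{Je}:

\begin{enumerate}
\item[$(*)_3$] Every subset of $\kappa$ or of $\kappa\times\kappa$ in $N$ belongs to some $V[H_a]$.
\end{enumerate}

From now on, names are nice names for such sets, so there are at most $2^\kappa$ of them for each $a$. Take a cardinal $\lambda>\zeta+(|\zeta|+2^\kappa)^\sigma$, and take $j:V\to M$ for $\kappa$ and $\lambda$ as in Stage A. Then $\kappa\in j(I_n)$ and $j(\ell)(\kappa)=\lambda$. All later members of $j(I_n)$ are above $\lambda$.

We have $j(a)=j''a$, and $j(q)=j''q$ for $q\in\bbQ_a$. The columns below $\kappa$ of a condition in $j(\bbQ_a)$ are bounded in $\kappa$. So each such condition has the form $j(q)\cup t$, where $q\in\bbQ_a$ and $t$ has columns in $[\kappa,j(\kappa))$.

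Let $R$ be the set of $r\in j(\bbP)$ with rows in $j''\zeta$ and columns in $[\kappa,j(\kappa))$ such that
\[
r(j(\gamma),\kappa)=\gamma\quad\text{for all }\gamma<\zeta.
\]
It is non-empty, since $j\rest\zeta\in M$ and $\zeta<\lambda$. It is closed under unions of chains of length $\le\lambda$, since ${}^\lambda M\subseteq M$ and the columns other than $\kappa$ lie above $\lambda$. For $r\in R$ let $r_a$ be its restriction to the rows in $j(a)$.

\begin{enumerate}
\item[$(*)_4$] There is $r\in R$ with the following property. Whenever $q\in\bbQ_a$ and $\dot f$ is a $\bbQ_a$-name for a function from $\kappa$ to some $\rho<\kappa$, there is $q'\le q$ in $\bbQ_a$ such that $j(q')\cup r_a$ decides $j(\dot f)(\kappa)$ in $j(\bbQ_a)$.
\end{enumerate}

\noindent [Why? There are at most $\lambda$ triples $(a,q,\dot f)$. Treat them one at a time, building a chain in $R$ and taking unions at limits. Given the current $r$, extend $j(q)\cup r_a$ in $j(\bbQ_a)$ to a condition $j(q')\cup t$ deciding $j(\dot f)(\kappa)$. Then replace $r$ by $r\cup t\in R$.]

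Fix such an $r$. Let $T\in V$ be the set of triples $(a,q,\dot X)$ such that $q\in\bbQ_a$, $\dot X$ is a $\bbQ_a$-name for a subset of $\kappa$, and $j(q)\cup r_a\Vdash\kappa\in j(\dot X)$ in $j(\bbQ_a)$ over $M$. Define
\[
U=U(G)=\{\dot X^{H_a}:(a,q,\dot X)\in T\text{ and }q\in H_a\}.
\]

\begin{enumerate}
\item[$(*)_5$] $U\in N$.
\end{enumerate}

\noindent [Why? Let $\pi\in\Gamma$. It is trivial on a final segment of the columns below $\kappa$. So $j(\pi)$ is trivial on the columns in $[\kappa,j(\kappa))$, and $j(\pi)(j(q)\cup r_a)=j(\pi q)\cup r_a$. Hence $(a,q,\dot X)\in T$ iff $(a,\pi q,\pi\dot X)\in T$. It follows that $U(\pi''G)=U(G)$. So $U$ is definable from $\cG$ and members of $V$, and its members are in $N$.]

\begin{enumerate}
\item[$(*)_6$] In $N$, $U$ is a non-principal $\kappa$-complete ultrafilter on $\kappa$.
\end{enumerate}

\noindent [Why? If $a\subseteq b$, then $j(\bbQ_a)$ is a factor of $j(\bbQ_b)$ and $r_a\subseteq r_b$. So $(a,q,\dot X)\in T$ implies $(b,q',\dot X)\in T$ for all $q'\le q$ in $\bbQ_b$.

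Suppose $X,Y\in U$ and $X\cap Y\subseteq Z\subseteq\kappa$ with $Z\in N$. By $(*)_3$ we can find one $b$, $\bbQ_b$-names $\dot X,\dot Y,\dot Z$ for these sets, and $q\in H_b$ forcing $\dot X\cap\dot Y\subseteq\dot Z$, with $(b,q,\dot X),(b,q,\dot Y)\in T$. Applying $j$ gives $(b,q,\dot Z)\in T$, so $Z\in U$. Clearly $\kappa\in U$. If $q$ forces $\dot X\subseteq\beta$ for some $\beta<\kappa$, then $j(q)$ forces $\kappa\notin j(\dot X)$. So $U$ is a filter containing no bounded set.

Finally let $f\in N$ map $\kappa$ to some $\rho<\kappa$, and let $\dot f$ be a $\bbQ_a$-name for it. By $(*)_4$ and genericity there are $q\in H_a$ and $\beta<j(\rho)=\rho$ such that $j(q)\cup r_a\Vdash j(\dot f)(\kappa)=\beta$. So $f^{-1}\{\beta\}\in U$. Hence $U$ is an ultrafilter and is $\kappa$-complete.]

\medskip\noindent\underline{Stage D: the rank.}
For $\gamma<\zeta$ define $h_\gamma:\kappa\to\kappa$ by $h_\gamma(i)=(\bigcup G)(\gamma,i)$ for $i\in I_n$, and $h_\gamma(i)=0$ otherwise. Then $h_\gamma\in V[H_{\{\gamma\}}]\subseteq N$. For $\gamma<\delta<\zeta$, the condition $r_{\{\gamma,\delta\}}$ forces
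\[
j(\dot h_\gamma)(\kappa)=\gamma<\delta=j(\dot h_\delta)(\kappa),
\]
so $h_\gamma<_Uh_\delta$. By induction on $\gamma$, carried out in $V[G]$, we get $\rk_U^N(h_\gamma)\ge\gamma$. Therefore $\rk^N_U(\kappa)\ge\zeta$, and $U_n=U$ is as required. For $\xi\in[\mu,\zeta)$ and every $n$ we have $\rk_{U_n}(\xi)\ge\zeta>\xi$ in $N$.
\end{proof}

\begin{remark}
This model also shows that \ref{A} applies where \ref{old} does not. By \ref{old}, $\AC_{<\mu}$ fails in $N$. Suppose $\mu'>|\bbP|$ is another limit of measurables in $V$. By the L\'evy--Solovay theorem, measures on cardinals above $|\bbP|$ generate measures in $V[G]$, hence in $N$. Also $\mu'$ is strong limit in $V[G]$, hence in $N$. So in $N$, Theorem \ref{A}(2) applies to $\mu'$ although $\AC_{<\mu'}$ fails.
\end{remark}

\section{A strong limit does not suffice in ZF}

Now the long chain is placed above $\mu$. Its members are Prikry generic, so that no subsets of $V_\mu$ are added.

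\begin{proof}[Proof of Theorem \ref{C}]
Fix a normal measure $W_i$ on each $\lambda_i$. As $\lambda_i>\mu$ is inaccessible, $\prod_{i'<i}2^{\lambda_{i'}}<\lambda_i$. We use Rowbottom's theorem \cite[10.22]{Je}: for $k<\omega$, a colouring of $[\lambda_i]^k$ by fewer than $\lambda_i$ colours is constant on $[B]^k$ for some $B\in W_i$.

\medskip\noindent\underline{Stage A: the forcing.}
A condition is a quadruple $p=(a^p,b^p,s^p,\bar A^p)$ such that:
\begin{enumerate}
\item[(a)] $a^p\subseteq\zeta$ and $b^p\subseteq\mu$ are finite;
\item[(b)] $s^p$ is a function on $a^p\times b^p$ with $s^p(\gamma,i)<\lambda_i$;
\item[(c)] $\bar A^p=\langle A^p_i:i\in\mu\setminus b^p\rangle$ with $A^p_i\in W_i$.
\end{enumerate}
We let $q\le p$ when:
\begin{enumerate}
\item[(d)] $a^q\supseteq a^p$, $b^q\supseteq b^p$, $s^q\supseteq s^p$, and $A^q_i\subseteq A^p_i$ for $i\notin b^q$;
\item[(e)] for $i\in b^q\setminus b^p$, the map $\gamma\mapsto s^q(\gamma,i)$ is increasing from $a^p$ into $A_i^p$.
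\end{enumerate}

A generic $G$ gives functions $h_\gamma:\mu\to\lambda$ for $\gamma<\zeta$, where $h_\gamma(i)=s^p(\gamma,i)$ for suitable $p\in G$. By (e), if $\gamma<\delta$ then $h_\gamma(i)<h_\delta(i)$ for all but finitely many $i$. Let $E_\gamma$ be the set of functions from $\mu$ to $\lambda$ which differ from $h_\gamma$ at finitely many places. Put $\bar E=\langle E_\gamma:\gamma<\zeta\rangle$ and $N=N(\bar E,\bigcup_\gamma E_\gamma)$.

For finite $a\subseteq\zeta$, an \emph{$a$-term} is a definition in $V[G]$ from $\bar E$, the $h_\gamma$ with $\gamma\in a$, and members of $V$. Every member of $N$ is the value of an $a$-term for some $a$. When a term is meant to denote an ordinal, or an ordinal $<2$, we give it the value $0$ if the definition fails to produce one.

\medskip\noindent\underline{Stage B: deciding terms.}
Fix $a$ and an $a$-term $\tau$ for an ordinal. A \emph{stem} is a pair $(b,s)$, where $b\subseteq\mu$ is finite and $s$ is as in (b) with domain $a\times b$. If $a\subseteq a^q$, the stem of $q$ is $(b^q,s^q\rest(a\times b^q))$.

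\begin{enumerate}
\item[$(*)_1$] Suppose $a\subseteq a^q$ and $q\Vdash\tau=\beta$, and let $(b,s)$ be the stem of $q$. Then $(a,b,s,\bar A)\Vdash\tau=\beta$, where $A_i$ is the set of limit points of $A^q_i$ which belong to $A^q_i$.
\end{enumerate}

\noindent [Why? By normality $A_i\in W_i$. Suppose $r\le(a,b,s,\bar A)$ forces $\tau\ne\beta$. We define $q^*\le q$ and $r^*\le r$, both of the form $(a^q\cup a^r,b^r,-,\bar A^r)$.

For $r^*$, extend $s^r$ by zeros. For $q^*$, start with $s^q$. If $i\in b^r\setminus b$, the values $s^r(\gamma,i)$ for $\gamma\in a$ increase with $\gamma$ and lie in $A_i$. So they extend to an increasing map from $a^q$ into $A^q_i$, which we use in column $i$. Fill in the remaining entries by zeros.

Now $s^{q^*}$ and $s^{r^*}$ agree on $a\times b^r$. Replacing $s^{q^*}$ by $s^{r^*}$ in each extension of $q^*$ is an isomorphism from the cone below $q^*$ onto the cone below $r^*$. It changes only finitely many of the values $h_\gamma(i)$, and none with $\gamma\in a$. So it preserves the generic extension and the value of $\tau$, a contradiction.]

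\begin{enumerate}
\item[$(*)_2$] Let $(b,s)$ be a stem.
\begin{enumerate}
\item[(i)] If $\tau$ is a term for an ordinal $<2$, then some condition $(a,b,s,\bar A)$ decides $\tau$.
\item[(ii)] In general there are $\bar A$ and a finite $c\subseteq\mu$ such that every $q\le(a,b,s,\bar A)$ with $c\subseteq b^q$ decides $\tau$.
\end{enumerate}
\end{enumerate}

\noindent [Why? The two parts have the same proof. Call a stem \emph{good} if it satisfies the part in question, and \emph{bad} otherwise. A good stem has a witness $(\bar A,d)$, where $d$ is the decided value in (i) and the set $c$ in (ii). For $i\notin b$ and $t:a\to\lambda_i$, let $(b,s)^\frown_i t$ be the stem obtained by adding $t$ as column $i$. We first show:
\begin{enumerate}
\item[$\odot$] If $(b,s)$ is bad and $i\notin b$, there is $B\in W_i$ such that $(b,s)^\frown_i t$ is bad for every increasing $t:a\to B$.
\end{enumerate}
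Otherwise, by Rowbottom's theorem, there is $B\in W_i$ such that all these stems are good. Choose witnesses $(\bar A^t,d^t)$. The pair $(\bar A^t\rest i,d^t)$ takes fewer than $\lambda_i$ values. So after shrinking $B$ we may assume it is constant, with second coordinate $d$.

Let $A_i=B$, and let $A_{i'}=\bigcap_tA^t_{i'}$ for $i'\notin b\cup\{i\}$, where $t$ ranges over the increasing maps from $a$ to $B$. Then $A_{i'}\in W_{i'}$, by constancy if $i'<i$ and by completeness if $i'>i$. The conditions $q\le(a,b,s,\bar A)$ with $i\in b^q$ are dense below $(a,b,s,\bar A)$. Each of them extends, for some such $t$, the condition with rows $a$, stem $(b,s)^\frown_it$ and sets $\bar A^t$. So $(b,s)$ is good, with witness $(\bar A,d)$ in (i) and $(\bar A,d\cup\{i\})$ in (ii). This proves $\odot$.

Now suppose $(b_0,s_0)$ is bad. For $i\notin b_0$, consider the bad stems $(b,s)$ extending $(b_0,s_0)$ with $b\setminus b_0\subseteq i$. There are fewer than $\lambda_i$ of them. Let $A_i\in W_i$ be the intersection of the sets which $\odot$ gives for them. If $q\le(a,b_0,s_0,\bar A)$, then adding the columns in $b^q\setminus b_0$ in increasing order shows that the stem of $q$ is bad. But some such $q$ decides $\tau$, and its stem is good by $(*)_1$. This is a contradiction.]

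\medskip\noindent\underline{Stage C: the model.}

\begin{enumerate}
\item[$(*)_3$] $V^N_{\mu+1}=V_{\mu+1}$.
\end{enumerate}

\noindent [Why? By induction on rank, it suffices to show that each $X\in N$ with $X\subseteq V_\mu$ is in $V$. Let $X$ be given by an $a$-term and let $p$ be any condition. Enlarging $a$ and $a^p$, assume $a=a^p$. For each $v\in V_\mu$, apply $(*)_2$(i) to the stem of $p$ and the truth value of ``$v\in X$''. Since $|V_\mu|=\mu<\lambda_0$, we can intersect all the resulting sets with those of $p$. This gives an extension of $p$ which decides $X$.]

So in $N$ the set $V_{\mu+1}$ is well orderable and $\mu$ is a strong limit and a limit of measurables. The ultrafilters on ordinals $<\mu$ are those of $V$, with the same completeness. Let $U$ be a non-principal $\aleph_1$-complete ultrafilter on $\rho<\mu$. For $\gamma<\delta<\zeta$ we have $h_\gamma\rest\rho<_Uh_\delta\rest\rho$, and both functions are in $N$. Hence $\rk^N_U(\lambda)\ge\zeta$. It remains to prove:

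\begin{enumerate}
\item[$(*)_4$] In $N$, the relation $<_U$ is well founded.
\end{enumerate}

\noindent [Why? Suppose some condition forces that $\dot Z\in N$ is a non-empty set of functions from $\rho$ to the ordinals with no $<_U$-minimal member. Working in $V$ below this condition, choose decreasing conditions $p_n$, $a^{p_n}$-terms $f_n$, and sets $X_n\in U$ such that:
\begin{enumerate}
\item[$(\alpha)$] $p_n\Vdash f_n\in\dot Z$;
\item[$(\beta)$] $p_{n+1}\Vdash f_{n+1}(y)<f_n(y)$ for all $y\in X_n$;
\item[$(\gamma)$] for each $y<\rho$ there is a finite $c_{n,y}\subseteq\mu$ such that every $q\le p_n$ with $c_{n,y}\subseteq b^q$ decides $f_n(y)$.
\end{enumerate}
Clause $(\beta)$ can be arranged by $(*)_3$. For clause $(\gamma)$, apply $(*)_2$(ii) to each $f_n(y)$ and intersect the resulting sets.

Fix $y\in\bigcap_nX_n$. Let $a_\omega=\bigcup_na^{p_n}$ and $b_\omega=\bigcup_nb^{p_n}$. For $i\in\mu\setminus b_\omega$ fix an increasing map $t_i$ from the countable set $a_\omega$ into $\bigcap_nA_i^{p_n}$. For finite $c\subseteq\mu\setminus b_\omega$, let $p_n^c\le p_n$ be obtained by adding $t_i\rest a^{p_n}$ as column $i$ for each $i\in c$.

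If $m\ge n$ and $c'\supseteq c$, then $p_m^{c'}\le p_n^c$. So these conditions form a directed family. By $(\gamma)$, for each $n$ some member of the family decides $f_n(y)$, say as $\alpha_n$. By $(\beta)$ and directedness, $\alpha_{n+1}<\alpha_n$ for all $n$, a contradiction.]
\end{proof}

\end{document}
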